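\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{cite,hyperref}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\EE}{\mathbb{E}}

\title{On Hypergraphs With Partite Components or Partite Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An \emph{iterated blow-up of an edge} is a $k$-uniform hypergraph formed by splitting the vertices into $k$ parts, taking every transversal as an edge and repeating this inside each part. We show that this construction is extremal in three settings.
\begin{enumerate}[(1)]
\item For every $k\geq4$ and every $n$, it has the most edges among $n$-vertex $k$-uniform hypergraphs whose $2$-tight components are all $k$-partite.
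\item For $k\geq6$, an $n$-vertex $k$-uniform hypergraph whose vertex links are all $(k-1)$-partite has at most $(n^k-n)/(k^k-k)$ edges.
\item For $k\geq6$, an $n$-vertex digraph with no directed cycle of length less than $k$ has at most $(n^k-n)/(k^k-k)$ directed cycles of length $k$.
\end{enumerate}
The first result settles the cases $k=4,5,6$ left open by Ascoli, He and Yu~\cite{AHY}. The second shows that the bipartite link conjecture of Erd\H{o}s and S\'os, which Yang~\cite{Yang} recently disproved, has a true analogue in every uniformity from six on. The second and third bounds are attained whenever $n$ is a power of $k$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In many extremal problems, the best known construction is recursive. Proving that such a construction is optimal tends to be delicate, since the deeper levels of the recursion contribute very little and yet must be accounted for exactly. This paper concerns the simplest recursive hypergraph.

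A \emph{$k$-graph} $H$ is a family of $k$-element subsets, called \emph{edges}, of a finite set $V(H)$; we write $e(H)$ for the number of edges. It is \emph{$k$-partite} if its vertices can be split into $k$ parts so that every edge is a \emph{transversal}, i.e.\ has one vertex in each part. Define $g_k(n):=0$ for $n<k$ and, for $n\geq k$,
\begin{equation}
\label{eq:g}
g_k(n):=\max\left\{\prod_{i=1}^kn_i+\sum_{i=1}^kg_k(n_i)\right\},
\end{equation}
where the maximum is over positive integers $n_1,\dots,n_k$ with sum $n$. This is the largest number of edges in an $n$-vertex iterated blow-up of an edge. It equals $(n^k-n)/(k^k-k)$ when $n$ is a power of $k$ and is asymptotic to this quantity in general. Erd\H{o}s and Hajnal~\cite{EH} conjectured that $g_k$ marks the point at which certain hypergraph Ramsey numbers change from polynomial to exponential growth. Their conjecture was proved by Mubayi and Razborov~\cite{MR} for $k\geq4$ and by Ascoli, He and Yu~\cite{AHY} for $k=3$. The latter proof rests on a Tur\'an problem involving the following notion.

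\begin{defn}
Two edges of a $k$-graph belong to the same \emph{$2$-tight component} if they are the first and last terms of a sequence of edges in which consecutive terms share at least two vertices.
\end{defn}

Every $2$-tight component of an iterated blow-up of an edge is $k$-partite. Ascoli, He and Yu~\cite{AHY} proved that, for $k=3$ and for $k\geq7$, no $n$-vertex $k$-graph with this property has more than $g_k(n)$ edges. They conjectured the same for $k\in\{4,5,6\}$, where their methods do not apply. We prove this conjecture, by an argument that treats all $k\geq4$ at once.

\begin{thm}
\label{th:components}
Let $k\geq4$. If $H$ is an $n$-vertex $k$-graph in which every $2$-tight component is $k$-partite, then $e(H)\leq g_k(n)$.
\end{thm}

Our next result replaces this global hypothesis by a much weaker local one.

\begin{defn}
Let $H$ be a $k$-graph. A triple of distinct vertices is \emph{covered} if it is contained in an edge. The \emph{link} of a vertex $x$ is the $(k-1)$-graph $\{C\setminus\{x\}:x\in C\in H\}$, and the \emph{link graph} of $x$ consists of the pairs $yz$ such that $\{x,y,z\}$ is covered.
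\end{defn}

If all $2$-tight components are $k$-partite, then every link is a vertex-disjoint union of $(k-1)$-partite $(k-1)$-graphs and is therefore $(k-1)$-partite. This in turn implies that every link graph is $K_k$-free. For $k=3$, both of the weaker conditions allow densities larger than $1/4$, the limiting density of the iterated blow-up. Frankl and F\"uredi~\cite{FF} found $3$-graphs with triangle-free links and density $2/7$. Erd\H{o}s and S\'os conjectured that bipartite links force the density to be at most $1/4+o(1)$ (see~\cite{FF}, and~\cite{Hou+} for $3$-graphs with $t$-partite links), but Yang~\cite{Yang} has found a counterexample. We show that nothing of the kind happens when $k\geq6$.

\begin{thm}
\label{th:links}
Let $k\geq6$. If $H$ is an $n$-vertex $k$-graph in which every link graph is $K_k$-free, then
\[e(H)\leq\frac{n^k-n}{k^k-k}.\]
In particular, this holds if every link is $(k-1)$-partite.
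\end{thm}

The weaker hypothesis is what allows an application to directed cycles. Erd\H{o}s' problem on the number of pentagons in a triangle-free graph was solved in~\cite{Grzesik,Hatami+}, and Grzesik and Kielak~\cite{GK} went on to prove that, for odd $k\geq7$, a graph with no shorter odd cycle has at most $(n/k)^k$ cycles of length $k$. For digraphs the corresponding bound is false, because the blow-up can be iterated without creating a short cycle. The iterated blow-up is known to be asymptotically optimal for $k=3$, by the bound of Kendall and Babington Smith~\cite{KS} on cyclic triangles, and for $k=4$; see Grzesik, Jaworska, Kielak, Kuc and \'Slusarczyk~\cite{Grzesik+}. We obtain all lengths from six on.

\begin{thm}
\label{th:cycles}
Let $k\geq6$. Every $n$-vertex digraph with no directed cycle of length less than $k$ has at most $(n^k-n)/(k^k-k)$ directed cycles of length $k$. This is best possible when $n$ is a power of $k$.
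\end{thm}

\subsection{Outline of the Paper}

Section~\ref{sec:tools} collects some elementary counting facts and reduces Theorem~\ref{th:links} to a weighted statement, Lemma~\ref{lem:main}. Section~\ref{sec:components} proves Theorem~\ref{th:components} and is independent of the later sections. In Section~\ref{sec:entropy}, we use entropy to study a random edge and the edges obtained from it by resampling one vertex. These estimates are combined in Section~\ref{sec:parts} to prove Lemma~\ref{lem:main}. Section~\ref{sec:applications} derives Theorem~\ref{th:cycles} and a Tur\'an density, and Section~\ref{sec:concl} records the cases that we could not handle. Table~\ref{tab:map} shows how the results fit together.

\begin{table}[htbp]
\centering
\small
\begin{tabular}{l|l|l|l}
\textbf{Result} & \textbf{Range} & \textbf{Section} & \textbf{Main inputs}\\
\hline
Theorem~\ref{th:components} & $k\geq4$ & \ref{sec:components} & \ref{lem:increment}, \ref{lem:primary}, \ref{lem:oneColour}\\
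Lemma~\ref{lem:main} & $k\geq6$ & \ref{sec:parts} & \ref{lem:entropy}, \ref{lem:twins}, \ref{lem:saving}\\
Theorem~\ref{th:links} & $k\geq6$ & \ref{sec:tools} & \ref{lem:main}\\
Theorem~\ref{th:cycles} & $k\geq6$ & \ref{sec:applications} & \ref{th:links}
\end{tabular}
\caption{Where each result is proved and what it relies on.}
\label{tab:map}
\end{table}

\section{Counting Tools}
\label{sec:tools}

For integers $j\geq1$ and $d\geq0$, let $p_j(d)$ be the largest product of $j$ non-negative integers with sum $d$. Equivalently, $p_j(d)$ is the largest number of edges in a $j$-partite $j$-graph on $d$ vertices. It is attained by an \emph{equitable} partition of $d$, meaning one whose terms differ by at most one. We have $p_j(d)\leq(d/j)^j$, with equality if $j$ divides $d$. For $j\geq2$ and $d\geq1$, lowering a largest term of an equitable partition gives
\begin{equation}
\label{eq:difference}
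p_j(d)-p_j(d-1)=p_{j-1}(d-\lceil d/j\rceil).
\end{equation}
The right side is non-decreasing in $d$. So $p_j$ is convex and, since $p_j(0)=0$, superadditive.

\begin{lem}[Mubayi and Razborov~\cite{MR}]
\label{lem:equitable}
For $n\geq k\geq4$, the maximum in \eqref{eq:g} is attained by an equitable partition of $n$.
\end{lem}

\begin{lem}
\label{lem:increment}
If $n>k\geq4$, then $g_k(n)-g_k(n-1)\geq p_{k-1}(n-\lceil n/k\rceil)$.
\end{lem}

\begin{proof}
By induction, $g_k$ is non-decreasing. An equitable partition of $n$ arises from one of $n-1$ by increasing a single term. Thus Lemma~\ref{lem:equitable} gives $g_k(n)-g_k(n-1)\geq p_k(n)-p_k(n-1)$, and we apply \eqref{eq:difference}.
\end{proof}

A \emph{weighting} of a finite set $V$ is a function $w:V\to[0,\infty)$. The \emph{weight} of $S\subseteq V$ is $w(S):=\sum_{v\in S}w(v)$, and the \emph{mass} of a family $\mathcal F$ of subsets of $V$ is
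\[\mu(\mathcal F):=\sum_{F\in\mathcal F}\prod_{v\in F}w(v).\]

\begin{lem}[Zykov~\cite{Zykov}]
\label{lem:Zykov}
In a weighted $K_{j+1}$-free graph of total weight at most $z$, the family of $j$-vertex cliques has mass at most $(z/j)^j$.
\end{lem}

\begin{proof}
When weight is transferred between two non-adjacent vertices, the mass changes linearly. Hence one of the two can be given weight zero without decreasing the mass. After repeating this, at most $j$ vertices have positive weight, and the AM-GM Inequality applies.
\end{proof}

Sections~\ref{sec:entropy} and~\ref{sec:parts} are devoted to the following lemma.

\begin{lem}
\label{lem:main}
Let $k\geq6$ and let $H$ be a $k$-graph whose link graphs are $K_k$-free. Then $\mu(H)\leq1/(1-k^{1-k})$ for every weighting of $V(H)$ of total weight $k$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{th:links}, assuming Lemma~\ref{lem:main}]
We may assume that $n\geq k$. For $t\geq1$, define a $k$-graph $H_t$ on $V(H)^t$ in which $k$ sequences form an edge if, for some $i$, they agree in the first $i-1$ coordinates and their $i$th coordinates form an edge of $H$. Each link graph of $H_t$ is a disjoint union of blow-ups of link graphs of $H$, and so it is $K_k$-free. Give every vertex of $H_t$ weight $k/n^t$. Then
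\[\frac{1}{1-k^{1-k}}\geq\mu(H_t)=k^ke(H)\sum_{i=1}^tn^{i-1-ki}.\]
As $t\to\infty$, the right side tends to $k^ke(H)/(n^k-n)$, and the theorem follows.
\end{proof}

\section{Partite Components}
\label{sec:components}

In this section, we prove Theorem~\ref{th:components}. Suppose that it fails for some $k\geq4$ and let $H$ be a counterexample with $n$ as small as possible. Clearly $n>k$. Put
\[m:=k-1,\qquad b:=\lceil n/k\rceil-1,\qquad D:=n-1-b.\]
Then $m\geq3$, $b\geq1$, $kb+1\leq n\leq k(b+1)$ and $D\geq mb$. The hypothesis of the theorem passes to subgraphs. So, by minimality and Lemma~\ref{lem:increment}, the number of edges containing any vertex $v$ satisfies
\begin{equation}
\label{eq:minDegree}
\deg(v)\geq e(H)-g_k(n-1)>p_m(D)\geq b^m.
\end{equation}

Following~\cite{AHY}, we regard the $2$-tight components as \emph{colours}. All edges containing a given pair of vertices have the same colour, and we give this colour to the pair; pairs that lie in no edge are uncoloured. Let $d_c(v)$ be the number of pairs of colour $c$ that contain $v$. Since $c$ is $k$-partite, $v$ lies in at most $p_m(d_c(v))$ edges of colour $c$. For each $v$, fix a colour maximizing $d_c(v)$ and call it the \emph{primary colour} of $v$. Our first step is to show that the primary colour accounts for almost all edges at $v$. Define
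\[s:=b+\lceil b/20\rceil-1,\]
and note that $b\leq s<1.05b$ and that $s=b$ if $b\leq20$.

\begin{lem}
\label{lem:primary}
For every vertex $v$, all but at most $s$ of the $n-1$ pairs containing $v$ have the primary colour of $v$, and $v$ lies in more than $0.957b^m$ edges of this colour.
\end{lem}

\begin{proof}
Let $j:=\lceil b/20\rceil$ and $x:=j/b\in[1/20,1]$. If the first assertion fails, then $d_c(v)\leq D-j$ for every $c$. Also, $\sum_cd_c(v)\leq(D-j)+(b+j)$, where $b+j\leq D-j$. By the convexity of $p_m$,
\[\deg(v)\leq\sum_cp_m(d_c(v))\leq p_m(D-j)+p_m(b+j).\]
We have $p_m(b+j)\leq b^m(1+x)^3/27$ and, using convexity again,
\[p_m(D)-p_m(D-j)\geq p_m(mb)-p_m(mb-j)\geq b^m\left(1-e^{-x}\right).\]
The convex function $e^{-x}+(1+x)^3/27$ is less than $1$ at $x=1/20$ and at $x=1$. Hence $\deg(v)\leq p_m(D)$, contradicting \eqref{eq:minDegree}.

By superadditivity, the remaining colours contribute at most $p_m(s)\leq0.35^3b^m<0.043b^m$ edges at $v$. The second assertion now follows from \eqref{eq:minDegree}.
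\end{proof}

Let $q:=p_{m-1}(s-1)$. If a pair $uv$ does not have the primary colour of $u$, then it lies in at most $q$ edges. Indeed, the other $m-1$ vertices of such an edge lie in different parts of its colour, and they are among the at most $s-1$ vertices other than $v$ that are joined to $u$ in this colour. Since $(s+1)(s-1)\leq s^2$, we have
\begin{equation}
\label{eq:q}
nq\leq k(s+1)q\leq\frac{k\cdot1.05^m}{(m-1)^{m-1}}\,b^m\leq1.16b^m.
\end{equation}
The double count in the next proof adapts one used for $k=3$ in~\cite{AHY}.

\begin{lem}
\label{lem:oneColour}
All vertices have the same primary colour.
\end{lem}

\begin{proof}
Suppose not. Partition the vertices according to their primary colours, let $U$ be a smallest class and put $u:=|U|\leq n/2$.

We first bound $u$ from below. Fix $v\in U$ and consider the edges at $v$ that have its primary colour. At most $nq/2\leq0.58b^m$ of them have two or more vertices outside $U$. Thus more than $0.377b^m$ of them have at least $m-1$ vertices in $U\setminus\{v\}$. In particular, $u\geq m\geq3$. These $m-1$ vertices come from distinct parts among the $m$ parts not containing $v$, and so Maclaurin's Inequality gives
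\[0.377b^m<m\left(\frac{u-1}{m}\right)^{m-1}(n-m).\]
If $u-1<b/2$, then $b\geq5$ and $n-m\leq kb+1\leq1.05kb$. The right side is then at most $1.05km(2m)^{1-m}b^m\leq0.35b^m$, which is impossible. Therefore
\begin{equation}
\label{eq:ULarge}
u\geq\max\{3,\,1+b/2\}.
\end{equation}

Next, count the ordered pairs $(v,v')$ of distinct vertices such that $vv'$ does not have the primary colour of $v$. There are at most $sn$ of them. Each colour is $k$-partite, so a class of size $t$ contains at least $t^2/k-t$ such pairs. Each of the $P$ unordered pairs whose ends lie in different classes gives at least one more. The squares of the class sizes sum to $n^2-2P$, and so
\[sn\geq n^2/k-n+(1-2/k)P.\]
Since $P\geq u(n-u)$ and $n\geq kb+1$, this yields
\begin{equation}
\label{eq:USmall}
\frac u2\leq\frac{u(n-u)}{n}\leq\frac{k(s+1)-n}{k-2}\leq\frac{k(s-b)+k-1}{k-2}\leq2(s-b)+\frac32.
\end{equation}
Hence $u<3+b/5$, and \eqref{eq:ULarge} gives $b\leq6$. So $s=b$. As $u\geq3$, equality now holds throughout \eqref{eq:USmall}. This requires $n=2u=6$, $n=kb+1$ and $k=4$, which is a contradiction.
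\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:components}]
Call the common primary colour red. Let $V_1,\dots,V_k$ be the parts of the red component and let $n_i:=|V_i|$. By Lemma~\ref{lem:primary}, these sets partition $V(H)$, and for each $i$ we have $1\leq n_i\leq s+1$ and $\prod_{\ell\neq i}n_\ell>0.957b^m$. Thus, by \eqref{eq:q}, any distinct $i$ and $j$ satisfy
\[\prod_{\ell\neq i,j}n_\ell\geq\frac{0.957b^m}{s+1}\geq\frac{kq}{2}.\]

Say that a pair is \emph{missing} if its ends lie in different parts and it is not red, and let $M$ be the number of missing pairs. At least $M(kq/2)/\binom k2=Mq/(k-1)$ transversals contain a missing pair, and none of these is a red edge. On the other hand, an edge which is not red and is not inside a part contains at least $k-1$ missing pairs, while each missing pair lies in at most $q$ edges. So there are at most $Mq/(k-1)$ such edges. Applying the minimality of $n$ inside each part, we get
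\[e(H)\leq\prod_{i=1}^kn_i+\sum_{i=1}^kg_k(n_i)\leq g_k(n),\]
contrary to the choice of $H$.
\end{proof}

\section{Resampling a Random Edge}
\label{sec:entropy}

Under the hypothesis of Lemma~\ref{lem:main}, the $2$-tight components need not be $k$-partite, so the parts have to be found in another way. Our candidates will be the sets of vertices that can replace a given vertex of a random edge. The purpose of this section is to measure how far these sets are from being the parts of a blow-up.

Throughout the section, $k\geq6$ and $H$ is a $k$-graph on $V$ whose link graphs are $K_k$-free. We assume that $H$ is \emph{saturated}, meaning that every $k$-set all of whose triples are covered is an edge. We also fix a strictly positive weighting $w$ with $w(V)=k$. Logarithms are natural.

\subsection{Obstruction Graphs}

For a $(k-1)$-set $F$, let $T(F):=\{y\in V:F\cup\{y\}\in H\}$. By a \emph{star} we always mean a graph $K_{1,\ell}$ with $\ell\geq1$ and with no further vertices.

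\begin{defn}
For $C\in H$ and $y\in V$, the \emph{obstruction graph} $B(C,y)$ has vertex set $C$, and two vertices $v,v'\in C$ are adjacent unless $\{v,v',y\}$ is a covered triple. Let $R(C)$ be the set of $y\in V$ such that $B(C,y)$ is not a star.
\end{defn}

\begin{lem}
\label{lem:stars}
The graph $B(C,y)$ has no isolated vertex, and it is a star with centre $v$ if and only if $y\in T(C\setminus\{v\})$. Hence $R(C)$ and the $k$ sets $T(C\setminus\{v\})$ partition $V$.
\end{lem}

\begin{proof}
If $y\in C$, then $B(C,y)$ is a star with centre $y$ and the claims are clear. Let $y\notin C$. If $v$ were isolated, then $(C\setminus\{v\})\cup\{y\}$ would span a $K_k$ in the link graph of $v$. It follows that $B(C,y)$ is a star with centre $v$ exactly when $C\setminus\{v\}$ is independent. Since $H$ is saturated, this is equivalent to $y\in T(C\setminus\{v\})$.
\end{proof}

For a graph $B$ on $k$ vertices, let $i_j(B)$ be its number of independent $j$-sets, let $c(B)$ be the number of vertices whose deletion leaves a star, and define
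\[\lambda(B):=\sum_{j=2}^{k-1}\left(1-\frac{i_j(B)}{\binom{k-1}{j}}\right).\]
If $B$ is a star, then $\lambda(B)=0$.

\begin{lem}
\label{lem:loss}
If $B$ has $k\geq6$ vertices, has no isolated vertex and is not a star, then $c(B)\leq2$ and $\lambda(B)\geq1.8+0.1c(B)$.
\end{lem}

\begin{proof}
The graph $B$ has two disjoint edges. So a smallest set of edges covering all vertices has size at most $k-2$, and it forms a spanning forest $S$ of at least two stars. As $k\geq6$, the forest $S$ contains $3K_2$, $2K_{1,2}$ or $K_2\sqcup K_{1,3}$.

Let $I(p)$ be the probability that a random set, containing each vertex independently with probability $p$, is independent in $S$. The corresponding probability for $K_{1,\ell}$ is $(1-p)+p(1-p)^\ell$. For the three forests above, the integral over $[0,1]$ of this probability divided by $1-p$ equals $42/60$, $41/60$ and $44/60$, respectively. By the beta integral,
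\[\sum_{j=0}^{k-1}\frac{i_j(S)}{\binom{k-1}{j}}=k\int_0^1\frac{I(p)}{1-p}\,dp\leq\frac{11k}{15}.\]
The terms with $j\leq1$ add up to $2+1/(k-1)$. Each edge of $B$ outside $S$ lowers $i_2$ by one and raises no $i_j$. Hence
\begin{equation}
\label{eq:lambda}
\lambda(B)\geq\frac{4k}{15}+\frac1{k-1}+\frac{e(B)-e(S)}{\binom{k-1}{2}}.
\end{equation}

Now suppose that $B-v$ is a star with centre $z$. Then $e(B)\geq k-1$, and all vertices other than $v$ and $z$ have degree at most two. If $B-v'$ is also a star, where $v'\neq v$, then its centre is $z$ or $v$. In the first case, the neighbours of $v$ are exactly $z$ and $v'$. In the second, $v'=z$ and $v$ has degree at least $k-2$. The two cases exclude each other, each determines $v'$, and each gives $e(B)\geq k$. Thus $c(B)\leq2$ and $e(B)-e(S)\geq c(B)$. The right side of \eqref{eq:lambda} is therefore at least $1.8+0.1c(B)$ if $k=6$, and it exceeds $2$ if $k\geq7$.
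\end{proof}

\subsection{The Entropy Bound}

We now expose the vertices of an edge one at a time and average over all orders. This way of counting goes back to Kr\'al', Norin and Volec~\cite{KNV} and was developed in~\cite{GK,Grzesik+}. Entropy and resampled vertices of a random edge were used for hypergraph Tur\'an problems by Chao and Yu~\cite{ChaoYu}.

Let $H'\subseteq H$ be non-empty. Choose $C\in H'$ with probability proportional to $\prod_{v\in C}w(v)$ and let $(X_1,\dots,X_k)$ be a uniformly random ordering of $C$. For a set $S$, let $N(S)$ be the set of $y\notin S$ such that $S\cup\{y\}$ is contained in an edge of $H'$. Put
\[A_j:=\frac{w(N(\{X_1,\dots,X_j\}))}{k-j}\qquad\text{for }2\leq j\leq k-1.\]
All of these variables equal $1$ when $H'$ is complete $k$-partite with parts of weight $1$. For distinct $x,u\in V$, let $\gamma(x,u)$ be the mass of $\{E\setminus\{x,u\}:x,u\in E\in H'\}$, and let $\gamma(x,x):=0$. Define
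\[\varphi(a):=\begin{cases}a&\text{if }0\leq a\leq1,\\1+\log a&\text{if }a\geq1,\end{cases}
\qquad\qquad
\eta(t):=t\left(k-1-(k-2)\varphi\left(t^{1/(k-2)}\right)\right).\]
The function $\eta$ increases from $0$ to $1$ on $[0,1]$ and equals $t(1-\log t)$ for $t\geq1$. In particular,
\begin{equation}
\label{eq:eta}
\eta(t)\leq\min\{1,(k-1)t\}\qquad\text{for all }t\geq0.
\end{equation}
Finally, let
\[\Lambda:=\sum_{j=2}^{k-1}\left(1-\EE\varphi(A_j)\right).\]

\begin{lem}
\label{lem:entropy}
We have $\displaystyle k(k-1)\mu(H')(1+\Lambda)\leq\sum_{x,u\in V}w(x)w(u)\eta(\gamma(x,u))$.
\end{lem}

\begin{proof}
The event $(X_1,X_2)=(x,u)$ has probability $w(x)w(u)\gamma(x,u)/(k(k-1)\mu(H'))$. Condition on it, assuming that $\gamma:=\gamma(x,u)>0$. Let $\pi_j$ be the conditional probability of the observed value of $X_{j+1}$ given $X_1,\dots,X_j$. Then $\prod_{j=2}^{k-1}\pi_j=\prod_{j=3}^kw(X_j)/((k-2)!\gamma)$. Taking expected logarithms gives the chain rule for entropy relative to $w$, and Jensen's Inequality bounds each term:
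\[\log((k-2)!\gamma)=\sum_{j=2}^{k-1}\EE\log\frac{w(X_{j+1})}{\pi_j}\leq\sum_{j=2}^{k-1}\EE\log w(N(\{X_1,\dots,X_j\})).\]
That is, $\log\gamma\leq\sum_j\EE\log A_j$. The function $t\mapsto\varphi(e^t)$ is increasing and convex, and so $(k-2)\varphi(\gamma^{1/(k-2)})\leq\sum_j\EE\varphi(A_j)$. Equivalently, still under the conditioning,
\[1+\sum_{j=2}^{k-1}\left(1-\EE\varphi(A_j)\right)\leq\frac{\eta(\gamma)}{\gamma}.\]
Averaging over $(X_1,X_2)$ completes the proof.
\end{proof}

\subsection{Replacing the Last Vertex}

For $x,u\in V$, let $Z(x,u)$ be the set of $y$ such that $\{x,u,y\}$ is a covered triple; this set is empty if $x=u$.

\begin{defn}
The \emph{leakage} $\zeta(T)$ of a non-empty set $T\subseteq V$ is the expectation of $w(Z(x,u)\setminus T)$, where $x$ and $u$ are chosen independently from $T$ with probabilities proportional to $w$.
\end{defn}

The parts of an iterated blow-up of an edge have leakage zero. Let $F:=\{X_1,\dots,X_{k-1}\}$ and $A:=A_{k-1}=w(N(F))$. The next lemma controls the weight and leakage of $N(F)$ by the same non-negative quantities that bound $\Lambda$ from below, namely
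\begin{align*}
\beta&:=\EE\left(A-\varphi(A)\right),&\delta&:=\EE\,w(T(F)\setminus N(F)),\\
r&:=\frac1k\,\EE\,w(R(C)),&r_1&:=\frac1k\,\EE\sum_{y\in R(C)}w(y)c(B(C,y)).
\end{align*}
Lemma~\ref{lem:loss} shows that $r_1\leq2r$.

\begin{lem}
\label{lem:twins}
The following hold.
\begin{enumerate}[(a)]
\item $\EE A=1-r-\delta$.
\item $\Lambda\geq\beta+\delta+1.8r+0.1r_1$.
\item $\EE\,\zeta(N(F))\leq\delta+kr+r_1$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:stars}, $\EE\,w(T(F))=1-r$. Since $N(F)\subseteq T(F)$, this gives (a).

If $y\in N(\{X_1,\dots,X_j\})$, then $\{X_1,\dots,X_j\}$ is independent in $B(C,y)$. Given $C$, this is a uniformly random $j$-subset of $C$. As $(k-j)\binom kj=k\binom{k-1}j$, we obtain
\[\EE A_j\leq\frac1k\,\EE\sum_{y\in V}w(y)\frac{i_j(B(C,y))}{\binom{k-1}{j}}.\]
For $j=k-1$, the right side is $1-r$, which exceeds $\EE\varphi(A)$ by $\beta+\delta$. For smaller $j$, we use $\varphi(A_j)\leq A_j$. Summing over $j$ and recalling that $w(V)=k$, we get
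\[\Lambda\geq\beta+\delta+\frac1k\,\EE\sum_{y\in V}w(y)\lambda(B(C,y)),\]
and (b) follows from Lemma~\ref{lem:loss}.

For (c), write $X:=X_k$, let $X'$ be a conditionally independent copy of $X$ given $F$, and let $C':=F\cup\{X'\}$. Then $(C',X')$ has the same distribution as $(C,X)$. Given $F$, each of $X$ and $X'$ is distributed on $N(F)$ proportionally to $w$. Hence
\[\EE\,\zeta(N(F))\leq\delta+\EE\,w(Z(X,X')\setminus T(F)).\]
Take $y\in Z(X,X')\setminus T(F)$ with $y\notin R(C)$. Then $B(C,y)$ is a star with centre $v\in F$, and so $B(C',y)-X'=B(C,y)-X$ is a star with centre $v$. We claim that $y\in R(C')$. Otherwise, $B(C',y)$ is a star, and its centre must also be $v$. Then replacing $v$ by $y$ in either $C$ or $C'$ gives an edge of $H$. Since $\{X,X',y\}$ is covered, the set $(F\setminus\{v\})\cup\{X,X'\}$ spans a $K_k$ in the link graph of $y$. This contradiction proves the claim. Therefore
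\[Z(X,X')\setminus T(F)\subseteq R(C)\cup\{y\in R(C'):B(C',y)-X'\text{ is a star}\}.\]
Given $C'$, the vertex $X'$ is uniform on $C'$. So the two sets on the right have expected weights $kr$ and $r_1$.
\end{proof}

\section{Choosing the Parts}
\label{sec:parts}

We now prove Lemma~\ref{lem:main}. Adding a $k$-set whose triples are all covered changes no link graph, so we may assume that $H$ is saturated. Choose $w$ of total weight $k$ to maximize $\rho:=\mu(H)$, and delete all vertices of weight zero. The assumptions of Section~\ref{sec:entropy} then hold. We may suppose that $\rho>1$, and our goal is to show that
\begin{equation}
\label{eq:goal}
\rho\leq1+k^{1-k}\rho.
\end{equation}

Applying Lemma~\ref{lem:Zykov} to each link graph gives $\rho\leq(k/(k-1))^{k-1}<3$. Put $\theta:=k(k-1)k^{-k}\rho$. By the maximality of $w$, the edges inside any set $T$ satisfy
\begin{equation}
\label{eq:inside}
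\mu(H[T])\leq\rho\left(\frac{w(T)}{k}\right)^k=\frac{\theta\,w(T)^k}{k(k-1)}.
\end{equation}
This inequality is what accounts for the deeper levels of the recursion.

\begin{defn}
A non-empty set $T\subseteq V$ of weight $a$ is \emph{small} if $a\leq5/4$. Whether or not it is small, its \emph{score} is
\[\sigma(T):=1-\theta+(2-k\theta)(a-1)-4.95\left(a-\varphi(a)\right)-0.98\,\zeta(T).\]
\end{defn}

Fix a family $\mathcal T$ of pairwise disjoint non-empty subsets of $V$ whose total score $\sigma(\mathcal T)$ is as large as possible. Let $H'$ consist of the edges of $H$ that are not inside any small member of $\mathcal T$. By \eqref{eq:inside},
\begin{equation}
\label{eq:remaining}
\mu(H')\geq\rho\left(1-(5/(4k))^{k-1}\right)>0.99.
\end{equation}
We use the notation of Section~\ref{sec:entropy} for this $H'$. The plan is to bound $\sigma(\mathcal T)$ from above using Lemma~\ref{lem:entropy} and from below using Lemma~\ref{lem:twins}. The first of these bounds requires an estimate for pairs inside a member of $\mathcal T$.

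\begin{lem}
\label{lem:line}
If $z\geq5/4$ and $w(Z(x,u))\leq z$, then $\eta(\gamma(x,u))\leq0.4(z-1.15)$.
\end{lem}

\begin{proof}
By \eqref{eq:eta}, we may assume that $z\leq3.65$. The link graph of $x$ induces a $K_{k-1}$-free graph on $Z(x,u)$. So, with $j:=k-2$, Lemma~\ref{lem:Zykov} gives $\gamma(x,u)\leq(z/j)^j\leq1$ and hence
\[\eta(\gamma(x,u))\leq(z/j)^j(j+1-z).\]
Replacing $j$ by $j+1$ multiplies the right side by
\[\frac{z}{j+1}\left(\frac{j}{j+1}\right)^j\frac{j+2-z}{j+1-z}\leq\frac45\cdot\frac12\cdot2<1.\]
It therefore suffices to treat $h(z):=(z/4)^4(5-z)$. This function is convex on $[0,3]$, with $h(1.25)<0.04$ and $h(3)<0.633<0.74$, which proves the bound on $[1.25,3]$. On $[3,3.65]$ its derivative is at most $135/256<0.528$, and so
\[h(z)\leq0.633+0.528(z-3)\leq0.74+0.4(z-3).\qedhere\]
\end{proof}

\begin{lem}
\label{lem:saving}
Every $T\in\mathcal T$ satisfies
\[\sum_{x,u\in T}w(x)w(u)\left(1-\eta(\gamma(x,u))\right)\geq
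\begin{cases}\sigma(T)+\theta\,w(T)^k&\text{if $T$ is small},\\\sigma(T)&\text{otherwise}.\end{cases}\]
\end{lem}

\begin{proof}
Let $a:=w(T)$. For $x,u\in T$, write $\eta:=\eta(\gamma(x,u))$ and $\xi:=w(Z(x,u)\setminus T)$, so that $w(Z(x,u))\leq a+\xi$. The left side of the desired inequality is the weighted average of $a^2(1-\eta)$, and $\zeta(T)$ is the weighted average of $\xi$.

First suppose that $T$ is small. We claim that $\eta\leq5\xi/8$. If $\xi\geq1/4$, then Lemma~\ref{lem:line} with $z=5/4+\xi$ gives $\eta\leq0.04+0.4\xi\leq5\xi/8$. Let $\xi<1/4$. Every edge of $H'$ through $x$ and $u$ contains a vertex $y\in Z(x,u)\setminus T$. In the link graph of $x$, the common neighbourhood of $u$ and $y$ is $K_{k-2}$-free and has weight at most $3/2$. By Lemma~\ref{lem:Zykov} and \eqref{eq:eta},
\[\eta\leq(k-1)\xi\left(\frac{3/2}{k-3}\right)^{k-3}\leq(k-1)2^{3-k}\xi\leq\frac58\xi,\]
as claimed. Consequently, $a^2(1-\eta)\geq a^2-0.98\xi$. The function $t^2-\theta t^k$ is convex on $[0,5/4]$, because $\theta k(k-1)t^{k-2}\leq3k^2(5/(4k))^{k-2}<2$ there. Comparing it with its tangent at $t=1$ gives
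\[a^2\geq\theta a^k+1-\theta+(2-k\theta)(a-1),\]
and the result follows by averaging.

Now suppose that $a>5/4$. Since $1-\theta+(2-k\theta)(a-1)\leq2a-1$, it is enough to prove that
\begin{equation}
\label{eq:large}
a^2(1-\eta)+0.98\xi\geq f(a),\qquad\text{where }f(a):=2a-1-4.95(a-1-\log a).
\end{equation}
By differentiation,
\begin{equation}
\label{eq:f}
f(a)+0.98a\leq4.95\log(4.95/1.97)-1<3.57<0.98\cdot3.65.
\end{equation}
In particular, $f(a)<0$ for $a\geq3.65$, and \eqref{eq:large} holds in that range. Let $a<3.65$. Lemma~\ref{lem:line} and \eqref{eq:eta} give $1-\eta\geq0.4\max\{0,3.65-a-\xi\}$. So the left side of \eqref{eq:large} is at least
\[\min\{0.4a^2,0.98\}\cdot(3.65-a).\]
If the minimum is $0.98$, then we are done by \eqref{eq:f}. Otherwise $a<1.6$. On $[1.25,1.6]$, both $f(a)$ and $0.4a^2(3.65-a)$ are increasing. For $a\leq1.3$, we have $f(a)<1.42<1.5\leq0.4a^2(3.65-a)$, and for $1.3\leq a\leq1.6$, we have $f(a)<1.57<1.58<0.4a^2(3.65-a)$. This proves \eqref{eq:large}.
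\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The ordered pairs of vertices have total weight $k^2$, and $\eta\leq1$ everywhere. Thus Lemmas~\ref{lem:entropy} and~\ref{lem:saving} give
\[k(k-1)\mu(H')(1+\Lambda)\leq k^2-\sigma(\mathcal T)-\sum_{T\in\mathcal T\text{ small}}\theta\,w(T)^k.\]
By \eqref{eq:inside}, the last sum is at least $k(k-1)(\rho-\mu(H'))$. Since $\Lambda\geq0$ by Lemma~\ref{lem:twins}(b), we deduce from \eqref{eq:remaining} that
\begin{equation}
\label{eq:upper}
\sigma(\mathcal T)\leq k^2-k(k-1)(\rho+0.99\Lambda).
\end{equation}

For a lower bound, consider the random edge $C$ of $H'$. The $k$ sets $N(C\setminus\{v\})$ with $v\in C$ are non-empty, and they are pairwise disjoint by Lemma~\ref{lem:stars}. The score of a set does not depend on $H'$, so the choice of $\mathcal T$ implies that $\sigma(\mathcal T)\geq k\,\EE\,\sigma(N(F))$. By Lemma~\ref{lem:twins}(a) and (c),
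\[\EE\,\sigma(N(F))\geq1-\theta-\left(4.95\beta+2.98\delta+(2+0.98k)r+0.98r_1\right).\]
We have $0.99(k-1)\geq4.95$ and
\[(2+0.98k)r+0.98r_1\leq0.99(k-1)(1.8r+0.1r_1).\]
Indeed, for $k=6$ this says that $0.485r_1\leq1.03r$, which holds as $r_1\leq2r$, and the right side grows at least as fast in $k$ as the left. So Lemma~\ref{lem:twins}(b) yields
\begin{equation}
\label{eq:lower}
\sigma(\mathcal T)\geq k(1-\theta)-0.99k(k-1)\Lambda.
\end{equation}
When \eqref{eq:upper} and \eqref{eq:lower} are combined, the terms involving $\Lambda$ cancel and we are left with $\rho\leq1+\theta/(k-1)$. This is \eqref{eq:goal}, and the proof is complete.
\end{proof}

\section{Directed Cycles and Expanded Stars}
\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{th:cycles}]
A chord of a directed $k$-cycle would create a shorter directed cycle. So each directed $k$-cycle is determined by its vertex set; let $H$ be the $k$-graph of these sets. If $y$ comes $j$ steps after $x$ on a directed $k$-cycle, where $1\leq j\leq k-1$, then the directed distance from $x$ to $y$ is exactly $j$, as otherwise there would be a closed directed walk of length less than $k$. Sorting the vertices by their distance from $x$ therefore shows that the link of $x$ is $(k-1)$-partite. The bound follows from Theorem~\ref{th:links}.

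For sharpness, start with a single vertex. Repeatedly take $k$ copies of the current digraph in cyclic order and add all arcs from each copy to the next. A directed cycle either stays in one copy or visits all of them, so none has length less than $k$. When there are $n$ vertices, the number of directed $k$-cycles is $(n^k-n)/(k^k-k)$, by induction.
\end{proof}

Theorem~\ref{th:links} also determines the Tur\'an density of a single hypergraph. The \emph{expanded star} $S_k^+$ is the $k$-graph obtained from the triples $\{x,y_i,y_j\}$, for $1\leq i<j\leq k$, by adding $k-3$ new vertices to each triple, with no new vertex used twice.

\begin{cor}
For $k\geq6$, the Tur\'an density of $S_k^+$ is $k!/(k^k-k)$.
\end{cor}

\begin{proof}
An iterated blow-up of an edge has $K_k$-free link graphs and so contains no $S_k^+$. Conversely, let $H$ be an $S_k^+$-free $k$-graph on $n$ vertices and let $t:=|V(S_k^+)|$. As long as some covered triple lies in at most $tn^{k-4}$ edges, delete all of those edges. At most $tn^{k-1}$ edges are deleted in total. Afterwards, every covered triple lies in an edge that avoids any $t$ other prescribed vertices, so a $K_k$ in a link graph could be extended greedily to a copy of $S_k^+$. Hence Theorem~\ref{th:links} applies to what remains.
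\end{proof}

\section{Conclusion}
\label{sec:concl}

Together with the case $k=3$ from~\cite{AHY}, Theorem~\ref{th:components} solves the Tur\'an problem for $k$-partite $2$-tight components for all $k\geq3$ and all $n$. As explained in~\cite{AHY}, this statement and a colouring from~\cite{Conlon+} imply the conjecture of Erd\H{o}s and Hajnal. So Section~\ref{sec:components} also gives a short route to the theorem of Mubayi and Razborov~\cite{MR}, whose treatment of $k=4$ involved computer verification.

Our proof of Theorem~\ref{th:links} does not reach $k=4$ or $k=5$: the gain in Lemma~\ref{lem:loss} is then too small to pay for the leakage. We do not know whether the theorem holds in these two uniformities, even for $(k-1)$-partite links. The case $k=5$ would also settle the one length for which the asymptotic maximum number of shortest directed cycles is not covered by Theorem~\ref{th:cycles} or by~\cite{KS,Grzesik+}.

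\end{document}
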